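\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rr}{\mathbf r}
\begin{document}
\title{\bf Exact Propagator of a two dimensional anisotropic Harmonic Oscillator in a Magnetic Field and an Aharonov--Bohm Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the spectrum and the propagator of a charged anisotropic oscillator in the plane, in a uniform magnetic field, when a thin solenoid pierces the centre of the well. The frequencies, the field and the flux are arbitrary. The Hamiltonian is neither quadratic nor rotationally symmetric. Nevertheless it is governed by two meromorphic functions of the energy that obey a closed pair of difference equations, a reduction of the lattice Korteweg--de Vries equation. We solve these equations by a convergent Borel sum. The solution gives every energy level with its multiplicity, and it gives the propagator through an integral along the classical path. To first order in the flux the equations return the known Van Vleck amplitude. The result also solves the problem of two anyons in an elliptic trap.
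\end{abstract}

\noindent{\bf PACS Numbers: 03.65.$-$w, 03.65.Ge, 02.30.Ik}

\section{Introduction.}

An electron confined to a small region of a two dimensional sample usually sees a parabolic well, and the well is seldom round. In a uniform perpendicular field the Hamiltonian is still quadratic, so the classical action and the Van Vleck determinant give the propagator exactly. Cerver\'o \cite{C} wrote this propagator out for arbitrary frequencies and field.

Suppose now that an {\bf Aharonov--Bohm solenoid} \cite{AB} passes through the centre of the well. The same Hamiltonian describes the relative motion of two anyons \cite{LM}. Stationary phase is no longer exact, because the solenoid diffracts. Partial waves work for a round well, but an elliptic well couples infinitely many of them.

The aim of this paper is to solve that problem. Let $\alpha$ be the flux, $\omega_0$ the cyclotron frequency, $\omega_1,\omega_2$ the frequencies of the well, and $\Omega_\pm=[\omega_0^2+(\omega_1\pm\omega_2)^2]^{1/2}$. Two functions $M_\pm(E)$ describe the response of the system at the solenoid. In terms of their two point averages
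\begin{equation}\label{avg}
\av{M_\pm}_\Omega(E)=\frac{\Omega\mp\omega_0}{2\Omega}\,M_\pm\Big(E+\frac\Omega2\Big)+\frac{\Omega\pm\omega_0}{2\Omega}\,M_\pm\Big(E-\frac\Omega2\Big)
\end{equation}
we prove the {\bf closed equations}
\begin{equation}\label{main}
\boxed{\;\av{M_+}_{\Omega_+}\av{M_-}_{\Omega_-}=\av{M_+}_{\Omega_-}\av{M_-}_{\Omega_+}=-E.\;}
\end{equation}
The flux enters only through the behaviour $M_+\sim(-E)^\alpha$, $M_-\sim(-E)^{1-\alpha}$ as $E\to-\infty$. The solution is given in (\ref{beta}) and (\ref{borel}), the {\bf spectrum} in (\ref{spectrum}), and the {\bf propagator} in (\ref{prop}), with the ingredients (\ref{hankel})--(\ref{solve}). The answer is not elementary: it is exact in the same sense as a solution in Painlev\'e transcendents. The propagator is obtained for all times $t$ with ${\rm Im}\,t<0$, and real times are reached by Feynman's prescription $t\to t-i0$.

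Some words on earlier work close this Introduction. The flux-free propagator is treated in \cite{KC,Da,C,Be}, and it is a case of the general Mehler formula of \cite{H}. With a solenoid, exact kernels are known under rotational symmetry \cite{GS,St,WZZ}, and a semiclassical parametrix for the round well is built in \cite{FL}. We know of no exact solution for $\omega_1\ne\omega_2$ and non-integer flux. We borrow from Myers \cite{My}, Sato, Miwa and Jimbo \cite{SMJ} and Bogomolny \cite{Bo} the idea of applying the symmetries of the unperturbed equation to solutions with prescribed singularities. For a slit or for several vortices it leads to differential equations in the geometry. Here the symmetries are ladder operators, and they lead to difference equations in the energy. Formula (\ref{prop}) is a relative of the embedding formulae of diffraction theory \cite{CSD}. The force exerted by a flux line, which underlies it, was studied in \cite{Sh,KR}.

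\section{Quantum Mechanical Hamiltonian and Spectrum}

We set $\hbar=m=1$ and take $\omega_1>\omega_2>0$, $\omega_0$ real and $0<\alpha<1$; an integer flux is a pure gauge. The potential of the solenoid is gauged away, so wave functions obey $\psi(r,\theta+2\pi)=e^{2\pi i\alpha}\psi(r,\theta)$. With $z_\pm=(x\pm iy)/\sqrt2$ and $\partial_\pm=\partial/\partial z_\pm$, the Hamiltonian acts for $r>0$ as
\begin{equation}\label{ham}
\cH=-\partial_+\partial_--\frac{\omega_0}2(z_+\partial_+-z_-\partial_-)+\frac{\omega_0^2}4z_+z_-+V,
\end{equation}
where
\[
V=\varpi^2z_+z_-+\frac\varepsilon2(z_+^2+z_-^2),\qquad \varpi^2=\frac{\omega_1^2+\omega_2^2}2,\qquad\varepsilon=\frac{\omega_1^2-\omega_2^2}2 .
\]
We denote by $H$ the Friedrichs extension, which describes an impenetrable solenoid. Its form domain is $\cQ=\{\psi:\ \psi/r,\ \nabla\psi,\ r\psi\in L^2\}$. It has discrete levels $E_n$ with orthonormal eigenfunctions $\psi_n$. The parity $\psi\mapsto e^{-i\pi\alpha}\psi(r,\theta+\pi)$ commutes with $H$ and splits it into an even ($+$) and an odd ($-$) sector. Scalar products are antilinear on the left. We shall use
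\[
a_+=\alpha,\quad a_-=1-\alpha,\quad g=2\sin\pi\alpha,\quad [z]^\mu=\frac{z^\mu}{\Gamma(1+\mu)},\quad\Omega_{1,2}=\frac{\Omega_+\pm\Omega_-}2 .
\]

\medskip\noindent{\bf Behaviour at the solenoid.}
Let $\cD$ be the space of $\psi\in L^2$ with $\cH\psi\in L^2$, and let $\chi$ be a radial cutoff equal to $1$ near the origin. The following facts are of a standard kind \cite{AT} and are justified in part A of the {\bf APPENDIX}. Every $\psi\in\cD$ has the form
\begin{equation}\label{dom}
\psi=\chi\sum_\pm\big(\delta_\pm[z_\mp]^{-a_\pm}+\gamma_\pm[z_\pm]^{a_\pm}\big)+\psi_0,\qquad \psi_0,\ \partial_\pm\psi_0,\ z_\pm\psi_0\in\cQ .
\end{equation}
The terms with $\delta_\pm,\gamma_\pm$ have parity $\pm$. The domain of $H$ is $\cD\cap\cQ=\{\delta_+=\delta_-=0\}$. Green's formula reads
\begin{equation}\label{green}
\av{\phi,\cH\psi}-\av{\cH\phi,\psi}=g\sum_\pm\big(\overline{\delta_\pm\phi}\;\gamma_\pm\psi-\overline{\gamma_\pm\phi}\;\delta_\pm\psi\big).
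\end{equation}
From (\ref{dom}) we have $z_\pm\psi\in\cQ$ and
\begin{equation}\label{rule}
\partial_\pm\psi\equiv\chi\big(\delta_\mp[z_\pm]^{-a_\mp-1}+\gamma_\pm[z_\pm]^{-a_\mp}\big)\pmod\cQ .
\end{equation}

Put $\varphi_\pm=\chi[z_\mp]^{-a_\pm}$. The {\bf edge functions} $u_\pm(E)=\varphi_\pm-(H-E)^{-1}(\cH-E)\varphi_\pm$ solve $\cH u=Eu$, have parity $\pm$, and define $M_\pm$ through
\[
u_\pm(E)=[z_\mp]^{-a_\pm}-M_\pm(E)\,[z_\pm]^{a_\pm}+\dots
\]
By (\ref{green}), $\av{u_\pm(\bar E),(H-E)\psi}=g\,\gamma_\pm\psi$ on the domain of $H$. Together with $u_\pm'=(H-E)^{-1}u_\pm$ this gives
\begin{equation}\label{spec}
u_\pm(E)=g\sum_n\frac{\overline{\gamma_\pm\psi_n}}{E_n-E}\,\psi_n,\qquad
M_\pm'(E)=-\frac{\av{u_\pm(\bar E),u_\pm(E)}}g=-g\sum_n\frac{|\gamma_\pm\psi_n|^2}{(E_n-E)^2}.
\end{equation}
Thus $M_\pm$ is meromorphic, and it is strictly decreasing and strictly concave below the spectrum.

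\medskip\noindent{\bf Ladder operators.}
From now on $(\Omega,\Omega')$ stands for either $(\Omega_+,\Omega_-)$ or $(\Omega_-,\Omega_+)$. For $s,s'=\pm1$ define
\[
c_s=\Big(\frac{\Omega-s\omega_0}{2\Omega}\Big)^{1/2},\qquad d_{s'}=\Big(\frac{\Omega'+s'\omega_0}{2\Omega'}\Big)^{1/2},\qquad\lambda_{ss'}=\frac{s\Omega-s'\Omega'}2 .
\]
The four numbers $\lambda_{ss'}$ are $\pm\Omega_1,\pm\Omega_2$. The operators $Y_\pm(\lambda)=\partial_\pm+(\pm\omega_0/2-\lambda)z_\mp$ satisfy
\begin{gather*}
[\cH,Y_\pm(\lambda)]=\lambda Y_\pm(\lambda)+(\lambda^2\mp\lambda\omega_0-\varpi^2)z_\mp-\varepsilon z_\pm,\\
Y_\pm(\lambda)^\dagger=-Y_\mp(-\lambda),\qquad[Y_+(\lambda),Y_-(\lambda')]=\lambda-\lambda'-\omega_0 .
\end{gather*}
For $\lambda=\lambda_{ss'}$ we have $\lambda^2\mp\lambda\omega_0-\varpi^2=-2ss'\Omega\Omega'c_{\pm s}^2d_{\pm s'}^2$, while $\varepsilon=2\Omega\Omega'c_+c_-d_+d_-$. Hence the operators
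\begin{equation}\label{B}
B_{ss'}=ss'\,c_{-s}d_{-s'}\,Y_+(\lambda_{ss'})-c_sd_{s'}\,Y_-(\lambda_{ss'})
\end{equation}
obey
\[
[\cH,B_{ss'}]=\lambda_{ss'}B_{ss'},\qquad B_{ss'}^\dagger=ss'B_{-s,-s'},\qquad[B_{ss'}^\dagger,B_{ss'}]=\lambda_{ss'} .
\]
Two of them commute unless their frequencies add up to zero, by the Jacobi identity. It follows that $\cH=\frac14\sum(B_{ss'}^\dagger B_{ss'}+B_{ss'}B_{ss'}^\dagger)$, since both sides are symmetrically ordered quadratic forms with the same commutators. With $\sigma_3={\rm diag}(1,-1)$, the $2\times2$ matrix $B=(B_{ss'})$ therefore satisfies
\begin{equation}\label{susy}
BB^\dagger=\cH-\tfrac12\Omega\sigma_3,\qquad B^\dagger B=\cH-\tfrac12\Omega'\sigma_3 .
\end{equation}
Let $c=(c_+,c_-)^T$ and $c^\perp=(c_-,-c_+)^T$, and likewise for $d$. Up to terms linear in $z_\pm$,
\begin{equation}\label{princ}
B=c^\perp d^{\perp T}\partial_+-c\,d^T\partial_-,\qquad B^\dagger=d\,c^T\partial_+-d^\perp c^{\perp T}\partial_- .
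\end{equation}

Without flux these operators produce the levels $E^0_{n_1n_2}=\Omega_1(n_1+\frac12)+\Omega_2(n_2+\frac12)$. (The prefactor $\frac14$ in the level formula of \cite{C} should read $\frac12$.) With flux they do not preserve the domain of $H$, as (\ref{rule}) shows. They do give the strict bound
\begin{equation}\label{low}
H>\Omega_+/2 .
\end{equation}
Indeed, for $\Omega=\Omega_+$ the form of $H-\Omega_+/2$ is $\|B_{++}^\dagger\psi\|^2+\|B_{+-}^\dagger\psi\|^2$. A null vector would have $\partial_\pm\psi$ equal to $\psi$ times linear functions. It would then be a Gaussian, which is single valued.

\medskip\noindent{\bf The closed equations.}
For non-real $E$ form the spinors
\[
U_+=\big(c_s\,u_+(E+s\Omega/2)\big)_s,\qquad U_-=\big(d_{s'}\,u_-(E+s'\Omega'/2)\big)_{s'} .
\]
By (\ref{susy}), $BU_-$ solves the same differential equation as $U_+$. We compute its singularity from (\ref{rule}) and (\ref{princ}). The term $[z_+]^{-a_--1}$ carries the factor $d^{\perp T}d=0$. What remains is
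\[
BU_-\equiv c\,\varphi_+\sum_{s'}d_{s'}^2M_-(E+s'\Omega'/2)=c\,\varphi_+\av{M_-}_{\Omega'}\pmod\cQ .
\]
So $BU_--\av{M_-}_{\Omega'}U_+$ lies in the domain of $H$ and is an eigenvector with a non-real eigenvalue. It must vanish. The same argument applies to $B^\dagger U_+$, because $c^{\perp T}c=0$. We obtain the linear system
\begin{equation}\label{lax}
BU_-=\av{M_-}_{\Omega'}\,U_+,\qquad B^\dagger U_+=-\av{M_+}_\Omega\,U_- .
\end{equation}
Since $B^\dagger BU_-=EU_-$, this forces $\av{M_+}_\Omega\av{M_-}_{\Omega'}=-E$. The two choices of $(\Omega,\Omega')$ {\bf prove (\ref{main})}.

\medskip\noindent{\bf The energy levels.}
A state with $\gamma_\pm\psi_n=0$ produces no pole of $M_\pm$, and the poles do not show multiplicities. Both gaps can be filled. Put
\[
F_\pm=\av{M_\pm}_{\Omega_-} .
\]
By (\ref{low}) the four averages in (\ref{main}) are regular and decreasing on $E\le0$. The two factors of each product have a common sign for $E<0$. This sign is positive, since otherwise the product would increase with $E$. The averages with $\Omega_+$ and $\Omega_-$ have the same mean, and the first uses the wider interval. Strict concavity then gives $F_\pm(0)>\av{M_\pm}_{\Omega_+}(0)\ge0$.

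Let $T$ be $B$ acting on odd spinors with components in $\cQ$. By (\ref{susy}), $T$ is closed and $T^*T$ is $H_o=H-\frac12\Omega'\sigma_3$ on odd spinors. Its adjoint is $B^\dagger$, acting on all even $\Phi\in L^2$ with $B^\dagger\Phi\in L^2$. Write $H_e=H-\frac12\Omega\sigma_3$ on even spinors. For an even $f\in L^2$ consider
\[
\Phi=(H_e-E)^{-1}f+\frac{\av{U_+(\bar E),f}}{g\av{M_+}_\Omega(E)}\,U_+(E).
\]
Modulo $\cQ$, the operator $B^\dagger$ sends the first term to $g^{-1}\av{U_+(\bar E),f}\,d\,\varphi_-$. By (\ref{lax}) it sends the second term to the opposite. Hence $B^\dagger\Phi\in\cQ$ and $\Phi=(TT^*-E)^{-1}f$. Taking the trace of this rank one formula with the help of (\ref{spec}), we find
\[
{\rm Tr}\,\big[(TT^*-E)^{-1}-(H_e-E)^{-1}\big]=-\frac d{dE}\log\av{M_+}_\Omega .
\]
The operators $TT^*$ and $T^*T$ have the same non-zero eigenvalues, with the same multiplicities. Taking residues, the order of $\av{M_+}_\Omega$ at $E\neq0$ is the multiplicity of $E$ for $H_o$ minus its multiplicity for $H_e$. Here zeros count positively and poles negatively.

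For $\Omega=\Omega_-$ this is a statement about $F_+$. For $\Omega=\Omega_+$ it is one about $-E/F_-$. If $\mu_\pm(E)$ denotes the multiplicity of $E$ for $H$ in the sector $\pm$, we get
\begin{equation}\label{ord}
{\rm ord}_EF_\mp=\sum_{s=\pm1}\big[\mu_\pm(E+s\Omega_+/2)-\mu_\mp(E+s\Omega_-/2)\big].
\end{equation}
This holds at $E=0$ too, where both sides vanish.

Multiply (\ref{ord}) by $e^{-\tau E}$ and sum over $E$. With $N_\pm(\tau)=\sum_Ee^{-\tau E}\,{\rm ord}_EF_\pm$, the partition functions of the two sectors come out as
\begin{equation}\label{Zpm}
Z_\pm(\tau)=\frac{\cosh(\Omega_+\tau/2)\,N_\mp+\cosh(\Omega_-\tau/2)\,N_\pm}{2\sinh\Omega_1\tau\,\sinh\Omega_2\tau}.
\end{equation}
Adding them gives the {\bf complete spectrum}:
\begin{equation}\label{spectrum}
\boxed{\begin{gathered}
{\rm Tr}\,e^{-\tau H}=\frac{N_+(\tau)+N_-(\tau)}{4\sinh(\Omega_1\tau/2)\sinh(\Omega_2\tau/2)},\\
\text{multiplicity of }E=\sum_{n_1,n_2\ge0}{\rm ord}_{E-E^0_{n_1n_2}}(F_+F_-).
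\end{gathered}}
\end{equation}
Each zero of $F_+F_-$ adds a shifted copy of the flux-free spectrum, and each pole removes one. The lowest level of parity $\pm$ is $\Omega_+/2$ plus the first zero of $F_\mp$. For two anyons of statistics $\alpha$ in an elliptic trap, the relative motion is the even sector, with partition function $Z_+$.

\medskip\noindent{\bf Nature of the equations.}
Let $\kappa_\Omega=(\Omega^2-\omega_0^2)^{1/2}$ and $q_\pm=(\Omega_\pm-\omega_0)/\kappa_{\Omega_\pm}$. Define
\[
v_{n,l}=\big[(q_+q_-)^n(-q_+/q_-)^l\big]^{\pm1}M_\pm(E+n\Omega_1+l\Omega_2),
\]
with the upper sign for even $n+l$. Then (\ref{main}) becomes
\[
(v_{n+1,l+1}-v_{n,l})(v_{n+1,l}-v_{n,l+1})=\frac{2\Omega_+\Omega_-}\varepsilon\,\big(E+E^0_{nl}\big).
\]
This is the non-autonomous {\bf lattice potential KdV equation} \cite{NC}. For $\omega_0=0$, $\omega_1=2$, $\omega_2=1$ and $\alpha=\frac12$, reflection symmetry gives $F_+=F_-=F$, and (\ref{main}) reduces to
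\[
F(E)\,[F(E+1)-F(E)+F(E-1)]=-E .
\]
After multiplying $F(E+n)$ by $i(-1)^n$, this is a discrete Painlev\'e I equation. In the round limit $\omega_1=\omega_2$, substitution shows that (\ref{main}) is solved by
\[
M_\pm=\Omega_+^{a_\pm}\,\frac{\Gamma(\xi_\pm+\frac{1+a_\pm}2)}{\Gamma(\xi_\pm+\frac{1-a_\pm}2)},\qquad\xi_\pm=-\frac{E\pm a_\pm\omega_0/2}{\Omega_+}.
\]
With $\omega_0=0$ as well, (\ref{Zpm}) gives the familiar $Z_+=(q^{1+\alpha}+q^{3-\alpha})/(1-q^2)^2$, where $q=e^{-\omega_1\tau}$.

\section{Lagrangian Formalism and the Propagator}

Away from the solenoid the classical motion is that of
\[
\mathcal L=\tfrac12(\dot x^2+\dot y^2)+\tfrac12\omega_0(x\dot y-y\dot x)-V .
\]
We use the variable $\tau=it$ with ${\rm Re}\,\tau>0$, and write $K(\rr,\rr',\tau)$ for the kernel of $e^{-\tau H}$. In this variable the equations of motion for the coordinates $\zeta_\pm$ of a path are
\begin{equation}\label{eom}
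\zeta_\pm''\pm\omega_0\zeta_\pm'-\varpi^2\zeta_\pm=\varepsilon\zeta_\mp .
\end{equation}
Their normal modes are $(\zeta_+,\zeta_-)=e^{-\lambda_{ss'}\tau}(ss'c_{-s}d_{-s'},\,-c_sd_{s'})$. Introduce
\[
h^\pm_\Omega(\tau)=\cosh\frac{\Omega\tau}2\mp\frac{\omega_0}\Omega\sinh\frac{\Omega\tau}2,\qquad k_\Omega(\tau)=\frac{\kappa_\Omega}\Omega\sinh\frac{\Omega\tau}2,
\]
so that $h_\Omega^+h_\Omega^-=1+k_\Omega^2$. The two paths $(k_\Omega h^+_{\Omega'},\,h^-_\Omega k_{\Omega'})$ span the solutions that leave the origin at time $0$. Their determinant is
\begin{equation}\label{Delta}
\Delta(\tau)=k_{\Omega_+}^2(\tau)-k_{\Omega_-}^2(\tau).
\end{equation}
In the notation of \cite{C}, $\Delta(it)=-{\bf D}(t)/(\Omega_+\Omega_-)$. The first positive zero $t_1$ of $\Delta(it)$ is the first caustic time.

All zeros of $\Delta$ are imaginary. To see this, take a non-zero solution that vanishes at $0$ and at $\tau$, multiply (\ref{eom}) by $\bar\zeta_\pm$, add, and integrate along $[0,\tau]$. The result is $b_0+ib_1\tau+b_2\tau^2=0$ with $b_1$ real and $b_0,b_2>0$.

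Hence for ${\rm Re}\,\tau>0$ exactly one path $\zeta_\pm(\sigma)$ runs from $z'_\pm$ at $\sigma=0$ to $z_\pm$ at $\sigma=\tau$. Its action is
\begin{equation}\label{S}
S(\rr,\rr',\tau)=\tfrac12\big[\zeta_+\zeta_-'+\zeta_-\zeta_+'\big]_0^\tau .
\end{equation}
At $\tau=it$ this is $-i$ times the classical action of \cite{C}.

\medskip\noindent{\bf The propagator.}
The time dependent edge functions and the {\bf edge amplitudes} are
\begin{equation}\label{w}
w_\pm(\rr,\tau)=g\sum_ne^{-\tau E_n}\,\overline{\gamma_\pm\psi_n}\,\psi_n(\rr),\qquad\beta_\pm(\tau)=g\sum_ne^{-\tau E_n}|\gamma_\pm\psi_n|^2 .
\end{equation}
To a solution of (\ref{eom}) we attach the operator
\[
L(\sigma)=\sum_\pm\big(\zeta_\pm(\sigma)\,Y_\pm(0)+\zeta_\pm'(\sigma)\,z_\mp\big).
\]
It is a combination of the $e^{-\lambda_{ss'}\sigma}B_{ss'}$, so $L'+[\cH,L]=0$.

Take smooth $\phi,\psi$ with compact support away from the origin. For $\sigma$ on the segment $[0,\tau]$ put $\psi_\sigma=e^{-\sigma H}\psi$ and $\phi_\sigma=e^{-(\bar\tau-\bar\sigma)H}\phi$. Then $L\psi_\sigma\in\cD$, and (\ref{rule}) gives $\delta_\mp(L\psi_\sigma)=\zeta_\pm\,\gamma_\pm\psi_\sigma$. By (\ref{green}),
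\[
\frac d{d\sigma}\av{\phi_\sigma,L\psi_\sigma}=\av{H\phi_\sigma,L\psi_\sigma}-\av{\phi_\sigma,\cH L\psi_\sigma}=g\sum_\pm\zeta_\pm\,\overline{\gamma_\mp\phi_\sigma}\;\gamma_\pm\psi_\sigma .
\]
Integration over $\sigma$ shows that $L(\tau)e^{-\tau H}-e^{-\tau H}L(0)$ has the kernel
\[
\frac1g\sum_\pm\int_0^\tau\zeta_\pm(\sigma)\,w_\mp(\rr,\tau-\sigma)\,\overline{w_\pm(\rr',\bar\sigma)}\,d\sigma .
\]
The integrand is smooth for $\rr,\rr'\neq0$. Indeed, along a ray of the time variable, $w_\pm$ continued by zero through $\sigma=0$ is a distribution solving a parabolic equation in the punctured plane.

Now choose the path from $\rr'$ to $\rr$. At this pair of points the same kernel equals $(\rr\cdot\nabla+\rr'\cdot\nabla'+2S)K$. Under $(\rr,\rr')\to(\rho\rr,\rho\rr')$ the path scales as $\rho$ and the action as $\rho^2$. We therefore know the $\rho$ derivative of $e^{\rho^2S}K(\rho\rr,\rho\rr',\tau)$. This function vanishes as $\rho\to0$, because $K$ vanishes at the solenoid. Integrating over $\rho$ we reach the {\bf propagator}:
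\begin{equation}\label{prop}
\boxed{K(\rr,\rr',\tau)=\frac1g\sum_\pm\int_0^1\!d\rho\;e^{-(1-\rho^2)S}\!\int_0^\tau\!d\sigma\;\zeta_\pm(\sigma)\,w_\mp(\rho\rr,\tau-\sigma)\,\overline{w_\pm(\rho\rr',\bar\sigma)}}
\end{equation}
The limit $\tau\to it$ exists in the strong operator sense for every real $t$, caustics included, and equals $e^{-itH}$. It remains to compute $M_\pm$ and then $w_\pm$.

\medskip\noindent{\bf The amplitudes.}
Put $p=-E$ and insert in (\ref{main}) the formal series
\begin{equation}\label{formal}
M_\pm=\sum_{n\ge0}m_n^\pm\,p^{\,a_\pm-n},\qquad m_0^\pm=1 .
\end{equation}
The averages are $\av{M_\pm}_\Omega=h_\Omega^\pm(\partial_E)M_\pm$, and
\[
h^\pm_{\Omega_+}(\partial_E)-h^\pm_{\Omega_-}(\partial_E)=\tfrac12\omega_1\omega_2\,\partial_E^2+O(\partial_E^3).
\]
The order $p^{1-n}$ of either equation and the order $p^{-1-n}$ of their difference express
\begin{equation}\label{rec}
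m_n^++m_n^-\qquad\text{and}\qquad n(n+1-2\alpha)\,m_n^+-n(n-1+2\alpha)\,m_n^-
\end{equation}
in terms of earlier coefficients. The determinant of this system is $-2n^2\ne0$. So there is {\bf at most one formal solution}, and its coefficients are polynomials in $\alpha,\omega_0,\varpi^2,\varepsilon^2$. With $a=a_\pm$ the first ones are
\[
m_1^\pm=\mp\frac{a^2\omega_0}2,\qquad m_2^\pm=\frac{a(1-a^2)}6\Big(\varpi^2+\frac{\omega_0^2}4\Big)-\frac{a^3(1-a)}8\,\omega_0^2 .
\]
The anisotropy first appears in $m_4^\pm$, through the term $-\varepsilon^2a(1-a^2)(4-a^2)/120$.

We now show that this series determines the true solution. Part B of the {\bf APPENDIX} proves that $\tau^{1+a_\pm}\beta_\pm(\tau)$ is holomorphic in the strip $|{\rm Im}\,\tau|<t_1$, with the value $a_\pm/\Gamma(1-a_\pm)$ at $\tau=0$. We may therefore write
\begin{equation}\label{beta}
\boxed{\;\beta_\pm(\tau)=-\sum_{n\ge0}\frac{m_n^\pm}{\Gamma(n-a_\pm)}\,\tau^{\,n-1-a_\pm},\qquad0<|\tau|<t_1,\;}
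\end{equation}
with $m_0^\pm=1$ and with coefficients still to be identified. By (\ref{spec}), $dM_\pm/dp=\int_0^\infty\tau e^{-p\tau}\beta_\pm\,d\tau$. Hence, up to additive constants $C_\pm$,
\begin{equation}\label{borel}
\boxed{\;M_\pm(E)=p^{\,a_\pm}-\int_0^\infty e^{-p\tau}\Big[\beta_\pm(\tau)-\frac{a_\pm\,\tau^{-1-a_\pm}}{\Gamma(1-a_\pm)}\Big]d\tau,\qquad{\rm Re}\,p>0.\;}
\end{equation}
By Watson's lemma, $M_\pm-C_\pm$ has the asymptotic expansion (\ref{formal}). Either equation in (\ref{main}) then gives $C_+p^{1-\alpha}+C_-p^\alpha=O(1)$, and their difference gives $C_+p^{1-\alpha}-C_-p^\alpha=O(1)$. So $C_\pm=0$. Thus (\ref{borel}) holds as written, and the coefficients in (\ref{beta}) are those fixed by (\ref{rec}).

This determines $M_\pm$ completely. The map $\tau\mapsto\tanh(\pi\tau/4t_1)$ sends the strip onto the unit disc. Re-expanded in this variable, the power series for $\tau^{1+a_\pm}\beta_\pm$ converges for every $\tau>0$, and (\ref{borel}) gives $M_\pm$ for ${\rm Re}\,E<0$. Equation (\ref{main}) expresses $M_\pm(E+\Omega_+/2)$ rationally through values at points lying at least $\Omega_2$ further left. Any energy is reached in finitely many such steps.

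\medskip\noindent{\bf The edge functions.}
Let $\mathcal C$ be the boundary of the sector $|\arg(E+\Omega_+)|<\vartheta$, run clockwise, with $0<\vartheta<\pi/2-|\arg\tau|$. By (\ref{spec}) and (\ref{w}),
\begin{equation}\label{hankel}
w_\pm(\rr,\tau)=\frac1{2\pi i}\int_{\mathcal C}e^{-E\tau}u_\pm(\rr,E)\,dE .
\end{equation}
Part C of the {\bf APPENDIX} proves that for $E\notin[0,\infty)$
\begin{equation}\label{series}
u_++u_-=\sum_{j,l\ge0}A_{jl}(E)\,[z_+]^{\alpha-1+j}[z_-]^l+\text{mirror series},
\end{equation}
and that both series {\bf converge for all} $\rr\neq0$. The terms with $j+l$ even belong to $u_-$, and the others to $u_+$. The mirror series is obtained by exchanging $z_\pm$, $M_\pm$ and $u_\pm$, and replacing $(\alpha,\omega_0)$ by $(1-\alpha,-\omega_0)$.

The coefficients start from $A_{00}=1$, $A_{10}=-M_+$ and $A_{0l}=0$ for $l\geq1$. Those with a negative index are zero. With $\mu=\alpha-1+j$, the equation $\cH u=Eu$ gives
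\begin{align}
A_{j+1,l+1}={}&-\Big[E+\frac{\omega_0}2(\mu-l)\Big]A_{jl}+\Big(\varpi^2+\frac{\omega_0^2}4\Big)\mu l\,A_{j-1,l-1}\nonumber\\
&+\frac\varepsilon2\big[\mu(\mu-1)A_{j-2,l}+l(l-1)A_{j,l-2}\big].\label{mixed}
\end{align}

The coefficients $A_j=A_{j0}$ are left free by (\ref{mixed}), and they are fixed by (\ref{lax}). Contract the first equation of (\ref{lax}) with $c^\perp$ and the second with $d$, and collect the coefficient of $[z_+]^\mu$. In $Y_+(\lambda)u$ this coefficient is $A_{j+1}$. In $Y_-(\lambda)u$ it is $A_{j1}-(\lambda+\omega_0/2)\mu A_{j-1}$. The terms $A_{j1}$ cancel in the sums over $s$ and $s'$, and we find
\begin{align}
k_{\Omega'}(\partial_E)A_{j+1}&=\av{M_-}_{\Omega'}\,k_\Omega(\partial_E)A_j-\tfrac12\kappa_\Omega\,\mu\,h^-_{\Omega'}(\partial_E)A_{j-1},&&j\text{ odd},\label{odd}\\
h^+_\Omega(\partial_E)A_{j+1}&=-\av{M_+}_\Omega\,h^-_{\Omega'}(\partial_E)A_j-\tfrac12\kappa_{\Omega'}\,\mu\,k_\Omega(\partial_E)A_{j-1},&&j\text{ even}.\label{even}
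\end{align}
Here $e^{\lambda\partial_E}$ is the shift $E\to E+\lambda$.

Each of these equations has the form $f(\partial_E)A_{j+1}=R$, where $R$ is already known and $f(\tau)\ne0$ for $\tau>0$. Part C also proves that for $j\ge1$ the function $A_{j+1}$ decays like a power of $|E|$ outside any sector around the positive axis. It is therefore the Laplace transform of its transform (\ref{hankel}), and that transform turns $f(\partial_E)$ into multiplication by $f(\tau)$. Consequently
\begin{equation}\label{solve}
A_{j+1}(E)=\int_0^\infty\frac{e^{E\tau}\,d\tau}{f(\tau)}\;\frac1{2\pi i}\int_{\mathcal C}e^{-E'\tau}R(E')\,dE',\qquad{\rm Re}\,E<0 .
\end{equation}
The difference equation continues $A_{j+1}$ to the remaining energies. Every ingredient of (\ref{prop}) has now been expressed through $M_\pm$ and elementary functions.

\medskip\noindent{\bf Vanishing flux and a check.}
At $\alpha=0$ the formal solution is $M_+=1$, $M_-=p+\omega_0/2$. Expand the coefficients of (\ref{beta}) to first order in $\alpha$, writing $\beta_\pm=\alpha b_\pm+O(\alpha^2)$. The linearization of (\ref{main}) is
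\[
(h_\Omega^+b_+)'+h^-_{\Omega'}b_-=0
\]
for both choices of $(\Omega,\Omega')$. Eliminate $b_-$, using $h^+h^-=1+k^2$ and $h^-(h^+)'-h^+(h^-)'=-\omega_0$. This leaves $2\Delta\,b_+'+\Delta'\,b_+=0$, with $b_+\sim1/\tau$. Therefore, term by term in $\tau$,
\[
\frac{\beta_+(\tau)}g\longrightarrow\frac1{2\pi}\Big(\frac{\omega_1\omega_2}{\Delta(\tau)}\Big)^{1/2}\qquad(\alpha\to0).
\]
At $\tau=it$ this is exactly the {\bf Van Vleck amplitude} of \cite{C}. Equation (\ref{main}) is thus the nonlinear form that the Van Vleck determinant takes in the presence of flux.

The first anisotropic term can be checked by hand at $\alpha=\frac12$, $p=1$. At zero frequencies $u_+=[z_-]^{-1/2}e^{-2\varrho}$, where $\varrho=|z_+|$. The first order corrections in the two neighbouring partial waves have the radial parts $-\frac\varepsilon2(\pi\varrho)^{-1/2}e^{-2\varrho}$ times $\varrho^3/3$ and $\varrho^3/3+\varrho^2/6$. The second order change of $M_+$ is then
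\[
-\frac{\varepsilon^2}2\int_0^\infty\Big(\frac{2\varrho^5}3+\frac{\varrho^4}6\Big)e^{-4\varrho}\,d\varrho=-\frac{3\varepsilon^2}{256},
\]
in agreement with the term of $m_4^+$ quoted above.

We have used the central position of the solenoid, through parity. A displaced solenoid mixes the two sectors and is not treated here.

\bigskip\noindent$\bullet$ {\bf APPENDIX. Estimates used in the text}

\medskip\noindent{\bf A. The domain.}
Let $\psi\in\cD$. Elliptic estimates on dyadic annuli give $r\nabla\psi\in L^2$ near the origin, so $\partial_+\partial_-(\chi\psi)\in L^2$. We use Kondrat'ev's theorem \cite{Ko} for the Laplacian at a conical point. If no homogeneous harmonic function has degree $\pm1$, then near the point $\psi$ is a combination of those with degree in $(-1,1)$, plus a remainder with $r^{-2}\psi_0,\ r^{-1}\nabla\psi_0,\ \nabla\nabla\psi_0\in L^2$. Here the harmonic functions are $r^{\pm|\ell+\alpha|}e^{i(\ell+\alpha)\theta}$ with integer $\ell$, and the four in question are those of (\ref{dom}).

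At infinity, estimates on discs of radius $1/r$ give $r^{-1}\nabla\psi\in L^2$. A partition of unity in the angle then cuts $(1-\chi)\psi$ into single valued functions in the maximal domain of the flux-free operator. The symbol of that operator is a positive definite quadratic form. Global ellipticity \cite{Shu} gives $\nabla\nabla\psi_0,\ r\nabla\psi_0,\ r^2\psi_0\in L^2$.

This proves (\ref{dom}). Moreover $\psi_0$ is a limit of test functions in these five norms, so it drops out of Green's formula. On a small circle the explicit terms contribute $2\pi a_\pm/[\Gamma(1+a_\pm)\Gamma(1-a_\pm)]=g$, which is (\ref{green}).

\medskip\noindent{\bf B. Analyticity of the amplitudes.}
Let $H_\eta$ have the frequencies $\eta\omega_0,\eta\omega_1,\eta\omega_2$, with $\eta\ge0$. Scaling gives
\[
K_\eta(\rr,\rr',\sigma)=\sigma^{-1}K_{\sigma\eta}(\rr/\sqrt\sigma,\rr'/\sqrt\sigma,1),\qquad\beta_\pm(1;\eta)=\eta^{1+a_\pm}\beta_\pm(\eta).
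\]
The Feynman--Kac--It\^o formula for the Friedrichs extension \cite{Gu} reads
\[
K_\eta(\rr,\rr',1)=\frac{e^{-|\rr-\rr'|^2/2}}{2\pi}\;\mathbb E\Big[\Theta\,\exp\Big(i\eta\omega_0\mathcal A-\eta^2\!\int_0^1V\Big)\Big].
\]
The average is over Brownian bridges, $\Theta$ is the winding phase, and $\mathcal A=\frac12\int(x\,dy-y\,dx)$.

For complex $\eta$ with $|{\rm Im}\,\eta|\le t$, the integrand is bounded in modulus by $\sum_\pm\exp(\pm t\omega_0\mathcal A+t^2\int V)$. These Gaussian integrals are finite, locally uniformly in $\rr$ and $\rr'$, when the forms
\[
\tfrac12\int_0^1|\dot\rr|^2\mp t\omega_0\mathcal A-t^2\int_0^1V
\]
are positive definite on paths vanishing at both ends. Up to time reversal, each form is $t$ times the action of $\mathcal L$ over a time $t$. By Jacobi's criterion it is positive definite for $t<t_1$. So $K_\eta(\rr,\rr',1)$ is holomorphic in $|{\rm Im}\,\eta|<t_1$ and locally bounded, also near $\rr=0$ and $\rr'=0$.

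By (\ref{green}), $g\gamma_\pm\psi=\av{\varphi_\pm,H_\eta\psi}-\av{\cH_\eta\varphi_\pm,\psi}$. Writing $J(f,f')=\av{f,e^{-\sigma H_\eta}f'}$ and $\varphi=\varphi_\pm$, we deduce
\[
g\beta_\pm(\sigma;\eta)=\partial_\sigma^2J(\varphi,\varphi)+\partial_\sigma\big[J(\varphi,\cH_\eta\varphi)+J(\cH_\eta\varphi,\varphi)\big]+J(\cH_\eta\varphi,\cH_\eta\varphi).
\]
The functions $\varphi$ and $\cH_\eta\varphi$ are polynomial in $\eta$ and have compact support. Near the origin they are sums of homogeneous functions of degree greater than $-1$. Their dilations therefore depend smoothly on $\sigma$ in $L^1$. By the scaling of $K_\eta$, the right side at $\sigma=1$ is holomorphic in the strip.

Its value at $\eta=0$ is read from the known kernel without well or uniform field,
\[
K_0(\rr,\rr',1)=\frac1{2\pi}e^{-(r^2+r'^2)/2}\sum_\ell e^{i(\ell+\alpha)(\theta-\theta')}I_{|\ell+\alpha|}(rr').
\]
The coefficient of $[z_\pm]^{a_\pm}\overline{[z_\pm']^{a_\pm}}$ is $\Gamma(1+a_\pm)/2\pi$. Multiplying by $g$ gives $\beta_\pm(1;0)=a_\pm/\Gamma(1-a_\pm)$.

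\medskip\noindent{\bf C. Convergence and decay of the series.}
We follow the integration method of Vekua \cite{Ve}. Fix $E\notin[0,\infty)$ and a radius $\varrho>0$, and give a series $\sum b_{\mu\nu}z_+^\mu z_-^\nu$ the norm $\sum|b_{\mu\nu}|(2+\mu+\nu)^2\varrho^{\mu+\nu}$. The substitution $u=e^{-\omega_0z_+z_-/2}v$ turns $\cH u=Eu$ into
\[
\partial_+\partial_-v=\mathcal Vv,\qquad\mathcal V=\omega_0z_-\partial_-+\tfrac12\omega_0+V-E .
\]
Let $G$ send $z_+^\mu z_-^\nu$ to $z_+^{\mu+1}z_-^{\nu+1}/[(\mu+1)(\nu+1)]$. For $\mu\ge\alpha-1$ and integer $\nu\ge0$, the operator $G\mathcal V$ raises $\mu$ by at least one and multiplies the norm by at most $C/(\mu+1)$. Hence
\[
\Phi_\mu=e^{-\omega_0z_+z_-/2}\sum_{n\geq0}(G\mathcal V)^nz_+^\mu,\qquad\mu=\alpha-1,\ \alpha,\ \alpha+1,\dots,
\]
converges for every $\varrho$ and solves the equation. Its only term free of $z_-$ is $z_+^\mu$, and the terms $n\ge1$ have relative norm $O(1/\mu)$. The mirror construction gives solutions $\tilde\Phi_\nu$ that start with $z_-^\nu$, for $\nu=-\alpha,\ 1-\alpha,\dots$

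Let $\mathcal T$ send the coefficients of a combination of the $\Phi_\mu,\tilde\Phi_\nu$ with $\mu,\nu>0$ to its Fourier coefficients on $|z_+|=\varrho$. Use the corresponding weighted $\ell^1$ norms. Each angular momentum in $\alpha+\mathbb Z$ occurs exactly once as a leading term. So $\mathcal T$ is an invertible diagonal operator plus a compact one. It is injective, because $E$ is not a Dirichlet eigenvalue of the disc. It is therefore invertible.

The solution $u_--\Phi_{\alpha-1}/\Gamma(\alpha)$ has no singular part and is smooth on the circle. By uniqueness of the Dirichlet problem it equals such a combination in the disc. The same holds for $u_+-\tilde\Phi_{-\alpha}/\Gamma(1-\alpha)$. Since $\varrho$ is arbitrary, (\ref{series}) converges everywhere, and its coefficients are holomorphic in $E$.

For the decay, rescale lengths so that $|E|=1$. The operator becomes $H_\eta$, where $\eta$ is the inverse modulus of the original energy, and the anisotropy becomes $\varepsilon'=\eta^2\varepsilon$. The following bounds are uniform for small $\eta$ and for $E$ on a closed arc of the unit circle that avoids $1$.

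Let $u$ be either edge function. Let $P_n$ project on the angular momenta at distance at least $2n$ from that of its singular term. Let $H^0_\eta$ be $H_\eta$ without the anisotropic term $\varepsilon'V_2$, where $V_2=(z_+^2+z_-^2)/2$. Then
\[
P_{n+1}u=-\varepsilon'(H_\eta^0-E)^{-1}P_{n+1}V_2P_nu .
\]
For small $b>0$, the resolvents of $H_\eta$ and $H_\eta^0$ are uniformly bounded on $e^{-br}L^2$ by the Combes--Thomas estimate \cite{CT}. We lower $b$ at each step to absorb $V_2$. Induction gives $P_nu=O(\varepsilon'^n)$ in $L^2$, and by elliptic regularity with all derivatives near the circle $\varrho=1$.

The series $\Phi_\mu,\tilde\Phi_\nu$ and the map $\mathcal T$ are holomorphic in $\varepsilon'$, and their $n$th Taylor coefficients shift the angular momentum by at most $2n$. The inverse $\mathcal T^{-1}$ is uniformly bounded for small $\eta$ and $|\varepsilon'|$, by continuity from $\eta=\varepsilon'=0$. It therefore has the same property. So the coefficient of a pure power at angular distance $2n$ from the singular term is $O(\eta^{2n})$. Undoing the scaling,
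\[
A_{2n}(E)=O(|E|^{-n}),\qquad A_{2n+1}(E)=O(|E|^{\alpha-n}),
\]
uniformly outside any sector around the positive axis. For $n\geq1$ this is the decay used in (\ref{solve}).

\end{document}
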